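\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage[ruled,vlined,noend]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}
\newdefinition{definition}{Definition}
\newproof{proof}{Proof}
\newcommand{\pw}{\operatorname{pw}}
\newcommand{\First}{\mathit{First}}
\newcommand{\Last}{\mathit{Last}}
\journal{arXiv}
\begin{document}
\begin{frontmatter}
\title{2-connecting Outerplanar Graphs by Shortcutting the Outer Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Babu, Basavaraju, Chandran and Rajendraprasad showed that a connected outerplanar graph with $n$ vertices and pathwidth $p$ can be augmented, in $O(n\log n)$ time, to a $2$-vertex-connected outerplanar graph of pathwidth at most $16p+15$. Biedl later lowered the bound to $4p+4$. We give a short proof, in which the walk around the outer face is rearranged by one greedy rule and then shortcut to a Hamiltonian cycle. This at most triples the width of a given path decomposition. Hence pathwidth $3p$ always suffices, and the bound $9p+6$ is achieved in $O(n\log n)$ time when no decomposition is given.
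\end{abstract}
\begin{keyword}
Pathwidth\sep Outerplanar Graph\sep $2$-vertex-connected\sep Augmentation
\end{keyword}
\end{frontmatter}

\section{Introduction}
An embedding of a graph in the plane is outerplanar if every vertex is incident with the outer face, and the graphs that have such an embedding are called outerplanar. A basic task in graph drawing is to draw these graphs on a grid with few rows, using straight edges that do not cross. The number of rows is the height of the drawing.

No drawing of $G$ has height smaller than the pathwidth $\pw(G)$ \cite{FLW}. In the other direction, Biedl \cite{Biedl2012} showed that height $4\pw(G)-3$ is enough when $G$ is outerplanar and $2$-vertex-connected. To remove the second assumption, she asked whether every connected outerplanar graph of pathwidth $p$ has a $2$-vertex-connected outerplanar supergraph of pathwidth $O(p)$.

Babu et al.\ \cite{Babu} answered this with the bound $16p+15$ and an $O(n\log n)$ time algorithm. They build a special path decomposition, merge the child blocks at each cut vertex, and remove the remaining cut vertices by a traversal of the block tree. The best bound that we know of is due to Biedl \cite{Biedl2015}. She obtains a maximal outerplanar supergraph of pathwidth at most $4p+4$, and remarks that $4p+3$ is possible. Her proof adds a universal vertex, triangulates with multiple edges, and then replaces the multiple edges one cutting pair at a time. The width is controlled by tokens, which are distributed along a family of disjoint paths and followed through three cases.

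In this paper, we prove the following form of the result by a more direct argument. (Connected graphs with fewer than three vertices have no cut vertex and need no augmentation.)

\begin{theorem}\label{main}
Let $G$ be a connected outerplanar graph with $n\ge 3$ vertices and pathwidth $p$.
\begin{enumerate}
\item[(a)] Edges can be added to $G$ so that it becomes a $2$-vertex-connected outerplanar graph of pathwidth at most $3p$.
\item[(b)] Given only $G$, one can compute in $O(n\log n)$ time a $2$-vertex-connected outerplanar supergraph of $G$ on the same vertex set, together with a path decomposition of it of width at most $9p+6$.
\end{enumerate}
\end{theorem}

Several ingredients come from earlier work. Ordering the pieces at a cut vertex by their positions in a path decomposition is from \cite{Babu}, and Biedl \cite{Biedl2015} both permutes and mirrors such pieces. Bypassing cut vertices, and charging the new edge to a bypassed vertex in each affected bag, is the idea of the third stage of \cite{Babu}. Shortcutting a closed walk is a standard device for the travelling salesman problem, and so is linking sorted endpoints on a line into a single tour (compare \cite{GG}). Our contribution is Lemma \ref{nice}, which chooses the embedding before any edge is added. After that, all the edges are added at once and paid for by a single count. No special decomposition, block tree, triangulation or token scheme is needed.

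\section{Background}\label{background}
Graphs are finite and simple, and $G$ always denotes a connected outerplanar graph with $n\ge3$ vertices.

A \textit{path decomposition} of $G$ is a sequence $X_1,\ldots,X_r$ of vertex sets, called \textit{bags}, with two properties. The endpoints of each edge lie in a common bag, and for each vertex $v$ the indices of the bags containing $v$ form a non-empty interval $[\First(v),\Last(v)]$. Its \textit{width} is $\max_t|X_t|-1$, and $\pw(G)$ is the least possible width. We assume that consecutive bags are distinct, since repeated bags can be dropped. If the width is $w$, we then have
\begin{equation}\label{sep}
|X_{t-1}\cap X_t|\le w\qquad\text{for } 2\le t\le r.
\end{equation}

An \textit{outer walk} of $G$ is the closed walk $W$ that bounds the outer face in some outerplanar embedding of $G$. It visits every vertex and traverses each edge at most twice. We call each traversal of an edge a \textit{step}. Each passage of $W$ through a vertex $v$ is a \textit{corner} at $v$, formed by two consecutive steps. We regard embeddings as drawn on the sphere. Since $G$ is connected, the outer face is then an open disc, and the corners appear around this disc in the order of $W$.

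If there are $k$ corners at $v$, they cut $W$ into $k$ walks from $v$ to $v$, which we call the \textit{petals} at $v$. The following is the usual freedom of an embedding at a cut vertex.

\begin{property}\label{flip}
Concatenating the petals at $v$ in any cyclic order, each in either direction, gives another outer walk of $G$. Every corner at a vertex other than $v$ is still formed by the same two steps.
\end{property}
\begin{proof}
Join a point of the outer face to $v$ by $k$ internally disjoint curves in that face, one through each corner at $v$. The curves meet $G$ only at $v$, and they cut the sphere into $k$ sectors, each containing one petal. Glue the sectors back together in the required order, mirroring those whose petals are to be reversed. This is an embedding of $G$ in which the pieces of the old outer face form one face, bounded by the new walk. That walk still visits every vertex. Finally, a corner at any other vertex is interior to a petal, so it keeps its two steps.
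\qed
\end{proof}

\section{An overview of the method}
Fix an arbitrary path decomposition $X_1,\ldots,X_r$ of $G$, and let $w$ be its width. For an edge $e=uv$, put $\tau(e)=\max\{\First(u),\First(v)\}$, so that the bag $X_{\tau(e)}$ contains both $u$ and $v$. A step $a$ along $e$ gets the value $\tau(a)=\tau(e)$. There are two stages.

(1) We find an outer walk along which $\tau$ crosses any given threshold at most twice at each vertex.

(2) We shortcut this walk to a Hamiltonian cycle and add the cycle to $G$. Every insertion of a vertex into the bag $X_t$ is charged to a crossing of the threshold $t$. Such crossings occur only at the vertices of $X_{t-1}\cap X_t$, so each bag gains at most $2w$ vertices.

\section{Stage 1: Construct a nice outer walk of $G$}
\begin{definition}[Nice outer walk]
A corner \textit{spans} the index $t$ if its two steps can be named $a$ and $b$ so that $\tau(a)<t\le\tau(b)$. An outer walk is \textit{nice} if, for every vertex $v$ and every index $t$, at most two corners at $v$ span $t$.
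\end{definition}

\begin{lemma}\label{nice}
$G$ has a nice outer walk.
\end{lemma}
\begin{proof}
Start with any outer walk. By Property \ref{flip}, we may treat the vertices one at a time, so it is enough to rearrange the petals at one vertex $v$ in such a way that the condition holds at $v$.

Call the first and last steps of a petal its \textit{ends}. These are two different steps, even if they traverse the same edge. A \textit{chain} is a concatenation of petals, each in either direction. Its first and last steps are its \textit{free} ends. Two different chains can be joined at any free end of each, after reversing one of them if necessary. We join chains by Algorithm \ref{scan}.

\begin{algorithm}[H]
\DontPrintSemicolon
\caption{Rearranging the petals at $v$}\label{scan}
Make each petal a chain, and set $F=\emptyset$\;
\For{each end $b$, in non-decreasing order of $\tau(b)$}{
  \eIf{some $a\in F$ does not belong to the chain of $b$}{
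    join the two chains at $a$ and $b$, and remove $a$ from $F$\;
  }{
    add $b$ to $F$\;
  }
}
\end{algorithm}

An end is joined only when both it and its partner have been scanned, and $F$ is always the set of scanned ends that are still free. An end $b$ enters $F$ only if all members of $F$ belong to the chain of $b$. Hence the members of $F$ always belong to a single chain, and so $|F|\le2$. When the scan finishes, $F$ contains all the free ends, so only one chain remains. Join its two free ends. By Property \ref{flip}, the result is an outer walk, and its corners at $v$ are exactly the joined pairs.

Now fix $t$, and consider the moment at which precisely the ends with $\tau<t$ have been scanned. A corner at $v$ that spans $t$ consists of one scanned end and one unscanned end, so its scanned end is in $F$ at this moment. Since $|F|\le 2$ and each end is joined only once, there are at most two such corners.
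\qed
\end{proof}

\section{Stage 2: Construction of $G'$ and its path decomposition}
Let $W$ be a nice outer walk, and mark one corner at each vertex, arbitrarily. The marked corners cut $W$ into $n$ walks, which we call \textit{segments}. Let $G'$ be the graph obtained from $G$ by adding, for each segment, the edge between its two extreme vertices, unless that edge is already present.

\begin{lemma}\label{outer}
$G'$ is $2$-vertex-connected and outerplanar.
\end{lemma}
\begin{proof}
The vertices, listed in the order of their marked corners, form a Hamiltonian cycle of $G'$. So $G'$ is $2$-vertex-connected. Inside the disc that is the outer face of $G$, draw the inscribed polygon on the $n$ marked corners. Its sides cross nothing, and its interior is a face incident with every vertex. Erasing the sides that duplicate edges of $G$ leaves an outerplanar embedding of $G'$.
\qed
\end{proof}

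\begin{lemma}\label{width}
$G'$ has a path decomposition $X'_1,\ldots,X'_r$ of width at most $3w$.
\end{lemma}
\begin{proof}
Consider each segment whose extreme vertices have no common bag in the original decomposition, and name these vertices $x$ and $y$ so that $\Last(x)<\First(y)$. Insert $x$ into every bag $X_t$ with $\Last(x)<t\le\First(y)$. This extends the interval of $x$ until it meets that of $y$. Hence the resulting bags $X'_1,\ldots,X'_r$ form a path decomposition of $G'$, with $X'_1=X_1$.

Suppose that a segment causes an insertion into $X_t$. Its step at $x$ has $\tau\le\Last(x)<t$, and its step at $y$ has $\tau\ge\First(y)\ge t$. So some corner in the interior of the segment spans $t$. Different segments have no interior corner in common. Therefore the number of insertions into $X_t$ is at most the number of corners that span $t$.

If a corner at $v$ spans $t$, with steps $a,b$ such that $\tau(a)<t\le\tau(b)$, then $v$ lies in $X_{\tau(a)}$ and in $X_{\tau(b)}$, and hence in $X_{t-1}\cap X_t$. Since $W$ is nice, each vertex has at most two such corners. By (\ref{sep}),
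\begin{equation}\label{count}
|X'_t|\;\le\;|X_t|+2\,|X_{t-1}\cap X_t|\;\le\;3w+1,
\end{equation}
so the width is at most $3w$.
\qed
\end{proof}

Starting from a decomposition of width $w=p$, Lemmas \ref{nice}--\ref{width} prove Theorem \ref{main}(a).

\section{Time Complexity}
We now prove Theorem \ref{main}(b). The preprocessing uses two known algorithms. First, an outerplanar embedding is found in linear time, by computing a planar embedding \cite{CNAO} of $G$ with a universal vertex added. Second, for an outerplanar graph of pathwidth $p$, the algorithm of Govindan et al.\ \cite{Govindan} computes a path decomposition of width at most $3p+2$ in $O(n\log n)$ time. (It builds a tree decomposition of width at most $2$ whose tree is a copy of a spanning tree of $G$, and substitutes its bags into an optimal path decomposition of that tree; for the latter, see \cite{Skodinis}. The same construction is the starting point of \cite{Babu}.) With this decomposition as input, Lemma \ref{width} gives width at most $9p+6$.

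The outer walk has $O(n)$ steps. We store it without a direction: at each of its two endpoints, a step points to the step with which it forms a corner. Reversing a chain then costs nothing, and processing $v$ changes only the pointers at $v$.

The sectors in the proof of Property \ref{flip} show that two ends at $v$ belong to the same petal exactly when they lead into the same component of $G-v$. This pairing is therefore unaffected by the processing of other vertices, and one traversal of the initial walk finds it for all $v$. During Algorithm \ref{scan}, each free end keeps a pointer to the other free end of its chain, so each iteration takes constant time. Including the sorting, Stage 1 takes $O(n\log n)$ time in total.

Stage 2 needs one more traversal of the walk, and changes at most one interval endpoint per segment. By (\ref{count}), $|X'_t|\le3|X_t|$, so the new bags can be listed in time linear in the size of the initial decomposition, which is $O(n\log n)$. This completes the proof of Theorem \ref{main}.

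\section{Conclusion}
We have shown that shortcutting a suitable outer walk makes a connected outerplanar graph $2$-vertex-connected, keeps it outerplanar, and at most triples its pathwidth. By the drawing result of \cite{Biedl2012}, a connected outerplanar graph of pathwidth $p\ge1$ therefore has a planar straight line grid drawing of height at most $12p-3$.

The bound $3p$ also holds if a maximal outerplanar supergraph is required, by the argument of \cite[Lemma 1]{Biedl2015}. Every inner face of $G'$ is bounded by an induced cycle. If this cycle has length at least four, then two of its non-consecutive vertices share a bag, because interval graphs are chordal. They can be joined inside the face without changing any bag, and we repeat this until all inner faces are triangles. We do not know whether the factor $3$ is best possible.

\begin{thebibliography}{9}
\bibitem{Babu} J.~Babu, M.~Basavaraju, L.~S.~Chandran, D.~Rajendraprasad, 2-connecting outerplanar graphs without blowing up the pathwidth, Theoret. Comput. Sci. 554 (2014) 119--134. arXiv:1212.6382.
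\bibitem{Biedl2012} T.~Biedl, A 4-approximation for the height of drawing 2-connected outer-planar graphs, in: WAOA 2012, Lecture Notes in Comput. Sci. 7846, Springer, 2013, pp. 272--285.
\bibitem{Biedl2015} T.~Biedl, Triangulating planar graphs while keeping the pathwidth small, in: WG 2015. arXiv:1505.04235.
\bibitem{CNAO} N.~Chiba, T.~Nishizeki, S.~Abe, T.~Ozawa, A linear algorithm for embedding planar graphs using PQ-trees, J. Comput. System Sci. 30 (1985) 54--76.
\bibitem{FLW} S.~Felsner, G.~Liotta, S.~Wismath, Straight-line drawings on restricted integer grids in two and three dimensions, J. Graph Algorithms Appl. 7 (4) (2003).
\bibitem{GG} P.~C.~Gilmore, R.~E.~Gomory, Sequencing a one state-variable machine: a solvable case of the traveling salesman problem, Oper. Res. 12 (1964) 655--679.
\bibitem{Govindan} R.~Govindan, M.~A.~Langston, X.~Yan, Approximating the pathwidth of outerplanar graphs, Inform. Process. Lett. 68 (1998) 17--23.
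\bibitem{Skodinis} K.~Skodinis, Construction of linear tree-layouts which are optimal with respect to vertex separation in linear time, J. Algorithms 47 (2003) 40--59.
\end{thebibliography}
\end{document}
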